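\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\App}[1]{App.~\ref{#1}}
\newcommand{\mpl}{M_{\rm Pl}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\GB}{\mathcal{R}_{\rm GB}^2}
\newcommand{\amp}{\mathcal{M}}
\newcommand{\km}{\,\mathrm{km}}
\newcommand{\mum}{\,\mu\mathrm{m}}

\title{\bf Black Hole Hair and the Inverse-Square Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Causality limits the coupling $\ha$ of a massless scalar to the Gauss-Bonnet or Chern-Simons invariants to $|\ha|\lesssim 1/\Lambda^2$, up to an infrared logarithm, with $\Lambda$ the cutoff. We obtain parametrically stronger bounds by relating $\ha$ to the correction to Newton's law produced by the UV completion. When the completion is a quantum field theory, weakly or strongly coupled, the averaged null energy condition gives $|\ha|<9\,\ell/\Lambda$, where $\ell^2/r^2$ is any upper limit on the relative correction to the Newtonian potential. This bound has no infrared logarithm, and an explicit model attains its scaling. For more general completions in which matter couples to a causal metric, we derive a similar bound that retains the logarithm. For $\ell$ of the size allowed by torsion balances, the scalar charge of a stellar-mass black hole described by the effective theory is suppressed by $|\ha|/r_s^2\lesssim 5\times10^{-8}$, whereas the earlier general bounds allow values of order one.
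\end{abstract}

\section{Introduction}
\label{sec:intro}

Gravitational wave observations can tell whether black holes are those of General Relativity (GR). The standard alternative against which the data are compared is a massless scalar coupled to the Gauss-Bonnet (GB) or Chern-Simons (CS) invariants \cite{Sotiriou,Yunes},
\beq
S=\int d^4\xi\sqrt{-g}\left(\frac{\mpl^2}{2}R-\frac12(\nabla\phi)^2+\mpl\alpha\,\phi\,\GB+\mpl\tilde\alpha\,\phi\,R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}\right).
\label{eq:S}
\eeq
A black hole of Schwarzschild radius $r_s$ then carries scalar hair of relative size $|\ha|/r_s^2$, where $\ha=\alpha+i\tilde\alpha$.

Serra, Serra, Trincherini and Trombetta \cite{SSTT}, building on \cite{CEMZ}, showed that this effective field theory (EFT) produces time advances unless its cutoff $\Lambda$ satisfies $|\ha|\lesssim\log(b_0\Lambda)/\Lambda^2$, with $b_0$ an infrared (IR) length. Dispersion relations make the statement quantitative \cite{CHLPS,Hong,Xu,DMPS},
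\beq
|\ha|\leq C\,\frac{\sqrt L}{M^2}\,,\qquad L=\log\frac{M}{m_{\rm IR}}\,,
\label{eq:old}
\eeq
where $M$ is the mass of new spinning states and $m_{\rm IR}$ is an IR cutoff. The explicit functional of \cite{DMPS} gives $C^2\simeq12$ in our normalization, and the constant is optimized numerically in \cite{Hong,Xu}.

These results have two limitations. The first is the logarithm. It can be given a meaning through a finite detector \cite{Bellazzini} or, for scalar contact terms, removed by reflecting walls \cite{Dong}. In asymptotically flat space, however, the Shapiro delay is so large that the time-advance criterion gives no constraint in four dimensions \cite{Bucciotti}. The second is that \Eq{eq:old} still allows order-one hair on any black hole, provided $\Lambda\sim1/r_s$. One then needs a UV completion that sets in at kilometers and nevertheless respects Newton's law in the laboratory, a ``soft'' completion in the sense of \cite{Endlich}. Whether one exists was left open in \cite{SSTT}.

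In this paper we show that the states that complete \Eq{eq:S} necessarily modify Newton's law, by an amount that is bounded from below. Let $\Delta(r)$ be the relative correction to the Newtonian potential due to spin-2 exchange, and define
\beq
\ell^2=\sup_r\,r^2\Delta(r)\,.
\label{eq:ell}
\eeq
Under the assumptions listed in \Sec{sec:setup}, we prove in \Sec{sec:anec} that if the completion is a quantum field theory (QFT) coupled to gravity, then
\beq
|\ha|\leq\frac{9\sqrt{15}}{4}\,\frac{\ell}{\Lambda}<9\,\frac{\ell}{\Lambda}\,.
\label{eq:main}
\eeq
The QFT may be strongly coupled and gapless, and it need not respect parity or a shift symmetry. No IR regulator enters. Relative to $1/\Lambda^2$, the bound gains a factor $\ell\Lambda$, which is about $10^{-8}$ for $\ell$ at the laboratory limit and $1/\Lambda$ of a few kilometers. In \Sec{sec:disp} we drop the QFT assumption in favor of the $S$-matrix assumptions behind \Eq{eq:old}, and find a similar gain, though with the logarithm. We discuss the consequences for black holes in \Sec{sec:pheno} and conclude in \Sec{sec:concl}. \App{app:kernel} contains a positivity proof, and \App{app:model} a completion that attains the scaling of \Eq{eq:main}.

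Several earlier results point in this direction. The estimate $\ha\sim\sqrt N/(\mpl\Lambda)$ for a sector with $N$ species follows from the power counting of \cite{SSTT}; see also the large-$N$ discussion in \cite{DMPS} and the species bound \cite{Dvali,CHL}. Closest to our conclusion, Cassem and Hertzberg \cite{Cassem} studied one completion of the CS term, $N$ fermions with a Yukawa coupling, and found that perturbativity and the species bound make the coupling very small. Ref.~\cite{CHLPS} speculated that the states required by causality cannot be hidden from ordinary matter. On the technical side, the averaged null energy condition (ANEC) was used in \cite{CMT} to bound $\langle TT\mathcal O\rangle$ by $\langle TT\rangle$ in conformal theories, and it was applied to renormalization group flows in \cite{HM}. The joint positivity of spectral densities, form factors and amplitudes is the basis of the form factor bootstrap \cite{KKP,AKR}. What we add is a model-independent inequality between $\ha$ and the Newtonian potential.

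\section{Gravity beyond the cutoff}
\label{sec:setup}

In this section we introduce two observables that remain meaningful above $\Lambda$, and we state our assumptions. The first assumption is the equivalence principle for ordinary matter:
\begin{itemize}
\item[(a)] Matter interacts with the scalar and with the completion only through a metric $g_{\mu\nu}$. The fluctuation of this metric is a local, Poincar\'e covariant field, and physical states have positive norm. As in \cite{SSTT}, matter does not source $\phi$ at linear order.
\end{itemize}
We denote by $T_{\mu\nu}$ the source of the metric, i.e.\ $\mpl^2$ times its linearized Einstein tensor. Our signature is mostly plus. For momenta in the $(0,3)$ plane, the helicity-two components are
\beq
\tau_+=e^\mu e^\nu T_{\mu\nu}\,,\qquad \tau_-=\tau_+^\dagger\,,\qquad e^\mu=\tfrac{1}{\sqrt2}(0,1,i,0)\,.
\eeq
Operators without an argument are at the origin. The symbol $\sum_X$ denotes a sum over relativistically normalized states, including multi-particle ones, with the integral over the total momentum removed.

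\subsection{The Newtonian potential}

Among massive states, only those of spin two are created from the vacuum by $\tau_\pm$. Their spectral density is
\beq
\rho(s)=\sum_X\delta(s-m_X^2)\,|\langle X|\tau_\pm|0\rangle|^2\equiv\frac34\,\mpl^2\,s^2\,\kappa(s)\,.
\label{eq:rho}
\eeq
They enter the propagator of the canonically normalized metric with weight $\rho/(\mpl^2s^2)$. Between static sources, a massive spin-2 exchange is $4/3$ times as strong as a massless one. The K\"all\'en-Lehmann representation therefore gives
\beq
V(r)=-\frac{Gm_1m_2}{r}\left[1+\Delta(r)+\Delta_0(r)\right],\qquad
\Delta(r)=\int_0^\infty ds\,\kappa(s)\,e^{-\sqrt s\,r}\,,
\label{eq:V}
\eeq
where $\Delta_0\geq0$ comes from spin-0 states; see \cite{Banks} for the spectral approach to fifth forces. No cancellation is possible, so a limit on the total correction is a limit on $\Delta$.

As an example, $N$ free massless scalars give
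\beq
\rho(s)=\frac{Ns^2}{960\pi^2}\,,\qquad \Delta(r)=\frac{GN}{45\pi r^2}\,,
\label{eq:free}
\eeq
in agreement with \cite{Duff}. In general, the first relation defines an effective number of species $N(s)$. If $N(s)\leq N_*$ for all $s$, then $\ell^2\leq GN_*/45\pi$.

\subsection{The scalar-graviton vertex}

Consider the amplitude $W$ for a scalar of null momentum $p$, moving along the third axis, to be absorbed by two weak gravitational fields. We take these to be
$\delta g_{\mu\nu}=2(\bar\psi\,e_\mu e_\nu+\psi\,\bar e_\mu\bar e_\nu)$, with $\psi$ a function of $\xi^a=(\xi^0,\xi^3)$. Here $\delta g_{\mu\nu}$ is the field that the matter sources would produce in GR. Then
\beq
W(x,y)=i\int d^4\xi\,e^{-iq_1\cdot\xi}\,\langle0|{\rm T}\,\tau_+(\xi)\,\tau_-(0)|\phi(p)\rangle+\text{contact terms}\,,
\label{eq:W}
\eeq
where $q_1+q_2=p$, $x=q_1^2$ and $y=q_2^2$.

At low energies $W$ follows from \Eq{eq:S}. The only independent curvature components at linear order are $R_{aibj}=-\frac12\partial_a\partial_b\,\delta g_{ij}$, with $i,j=1,2$, so that
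\begin{align}
\GB&=8\left(\partial_a\partial_b\psi\,\partial^a\partial^b\bar\psi-\Box\psi\,\Box\bar\psi\right),\nonumber\\
R_{\mu\nu\rho\sigma}\tilde R^{\mu\nu\rho\sigma}&=\pm8i\,\epsilon^{ab}\,\partial_a\partial_c\bar\psi\,\partial_b\partial^c\psi\,.
\end{align}
The sign is a choice of orientation, which exchanges $\ha$ and $\ha^*$. Since $p^2=0$, we have $q_1\cdot q_2=-(x+y)/2$ and $\epsilon^{ab}q_{1a}q_{2b}=\pm(x-y)/2$. Hence
\beq
W_{\rm EFT}=2\mpl\left(\ha\,y^2+\ha^*x^2-2\alpha\,xy\right).
\eeq
Of the other operators at this order, $\phi R_{\mu\nu}^2$ only changes the coefficient of $xy$, and $\phi R^2$ does not contribute. We can therefore define the coupling at spacelike momentum $Q$ by
\beq
\ha(Q)=\frac{1}{4\mpl}\,\partial_y^2W(x,y)\Big|_{x=y=Q^2}\,,
\label{eq:running}
\eeq
which equals $\ha$ wherever the EFT applies. As in \cite{SSTT}, the cutoff is the momentum up to which the EFT vertex can be trusted. All we shall require of $\Lambda$ is
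\beq
|\ha(\Lambda)|\geq\tfrac12|\ha|\,.
\label{eq:cutoff}
\eeq

Inserting a complete set of states in \Eq{eq:W}, the discontinuities of $W$ in $y$ and in $x$ are given by $w_+(s;x)$ and $w_-(s;y)$ respectively. We define these together with the corresponding transition probabilities,
\begin{align}
w_\pm(s;x)&=\sum_X\delta(s-m_X^2)\,\langle0|\tau_\mp|X\rangle\langle X|\tau_\pm|\phi\rangle\,,\nonumber\\
\sigma_\pm(s;x)&=\sum_X\delta(s-m_X^2)\,|\langle X|\tau_\pm|\phi\rangle|^2\,,
\label{eq:wsigma}
\end{align}
where $(p_X-p)^2=x$. The Cauchy-Schwarz inequality gives
\beq
|w_\pm(s;x)|^2\leq\rho(s)\,\sigma_\pm(s;x)\,.
\label{eq:CS}
\eeq
This remains true if only spin-2 states are kept in $\sigma_\pm$.

We can now state the two remaining assumptions.
\begin{itemize}
\item[(b)] $W$ has the usual analyticity of a causal form factor.\footnote{In null coordinates, $q_1^-=(y-x)/2p^+$ and $q_1^+=-x/2q_1^-$. For $x>0$ and ${\rm Im}\,y\neq0$ the imaginary part of $q_1$ is timelike, which is where the retarded or advanced commutator is analytic.} It is smooth for $x,y>0$. At fixed $x\geq0$ it is analytic in $y$ away from the cut $y\leq0$ and grows more slowly than $|y|^3$. The same holds with $x\leftrightarrow y$.
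\item[(c)] The completion switches the interaction off at large momentum. In \Sec{sec:anec} this means $\ha(Q)\to0$ as $Q\to\infty$. In \Sec{sec:disp} it means $W(0,y)/y^2\to0$ as $|y|\to\infty$.
\end{itemize}
The growth allowed in (b) is faster than that of the EFT itself. Condition (c) is what we mean by completing the operator. Indeed, $W(0,q^2)/(2\mpl q^4)$ is the form factor that replaces $\ha$ in the scalar-graviton mixing computed in \cite{SSTT}, so a non-zero limit would leave the term responsible for the time advance in place. In a QFT with a UV fixed point, (c) is what the operator product expansion gives, since an operator of twist $n$ contributes to $\ha(Q)$ as $Q^{-n}$.

From (b) and Cauchy's theorem we obtain, for $k\geq3$,
\beq
\partial_y^kW=(-1)^kk!\int_0^\infty\!ds\,\frac{w_+(s;x)}{(s+y)^{k+1}}\,,\qquad
\partial_x^kW=(-1)^kk!\int_0^\infty\!ds\,\frac{w_-(s;y)}{(s+x)^{k+1}}\,.
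\label{eq:disp}
\eeq
The strategy is now simple. The coupling can only be switched off if $w_\pm$ is large enough. By \Eq{eq:CS}, this requires either a large correction to Newton's law or a large probability for a gravitational field to break up the scalar. Causality limits the latter.

\section{Null energy bounds}
\label{sec:anec}

In this section the completion is a unitary QFT that contains $\phi$ as an elementary or composite particle. We work at leading order in $G$ and exactly in the couplings of the QFT, so that $T_{\mu\nu}$ is its flat-space stress tensor. The quantities $\mpl\ha(Q)$ and $\mpl^2\kappa(s)$ are then independent of $G$, and the inequalities below are exact relations between them. They describe the gravitating theory as long as $\Delta\ll1$ at the relevant distances.

\subsection{Breaking up the scalar}

The ANEC states that, in null coordinates $\xi^\pm$ and at any transverse position $\vec b$,
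\beq
\mathcal E(\vec b)=\int d\xi^-\,T^{++}(\xi^+=0,\xi^-,\vec b)\geq0
\eeq
as an operator. It has been derived for QFTs in flat space from the monotonicity of relative entropy \cite{Faulkner} and from causality \cite{HKT}. The transverse integral of $\mathcal E$ is the momentum $P^+$. Let $\mathcal E_{\vec q}=\int d^2b\,e^{i\vec q\cdot\vec b}\,\mathcal E(\vec b)$. For any two states, applying the Cauchy-Schwarz inequality first to $\mathcal E(\vec b)$ and then to the integral gives
\beq
|\langle\Psi'|\mathcal E_{\vec q}|\Psi\rangle|\leq\int d^2b\,\sqrt{\langle\mathcal E(\vec b)\rangle_{\Psi'}\langle\mathcal E(\vec b)\rangle_{\Psi}}\leq\sqrt{\langle P^+\rangle_{\Psi'}\langle P^+\rangle_\Psi}\,.
\eeq
Since $\mathcal E_{\vec q}$ commutes with $P^+$, the operator $\mathcal E_{\vec q}/P^+$ has norm at most one.

Acting on a scalar of momentum $p$, this operator preserves $p^+$, shifts the transverse momentum by $\vec q$, and produces the state $X$ with amplitude $\langle X|T^{++}|\phi\rangle/2(p^+)^2$. Let $n$ be the null vector that selects the $+$ components. Then
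\beq
\sum_X\frac{|n_\mu n_\nu\langle X|T^{\mu\nu}|\phi\rangle|^2}{4(n\cdot p)^4}\leq1\,,
\label{eq:contraction}
\eeq
where $q=p_X-p$ satisfies $n\cdot q=0$ and $q^2=\vec q^{\,2}\equiv x$.

The contribution to \Eq{eq:contraction} of the states with $m_X^2=s$ is Lorentz invariant and independent of the normalization of $n$. We evaluate it in the frame
\beq
q=(0,0,0,-\sqrt x)\,,\quad p=E\,(1,0,0,1)\,,\quad n_\mu=(1,1,0,0)\,,\quad E=\frac{s+x}{2\sqrt x}\,.
\eeq
Here $(n\cdot p)^2=E^2$, and $n_\mu n_\nu T^{\mu\nu}=\frac12(\tau_++\tau_-)+\dots$, where the dots have angular momentum $0$ or $\pm1$ about the third axis. Final states of different angular momentum are orthogonal, so dropping the dots can only decrease the sum. What remains is $(\sigma_++\sigma_-)/16E^4$, and we find
\beq
\int_0^\infty ds\,\frac{\sigma_+(s;x)+\sigma_-(s;x)}{(s+x)^4}\leq\frac1{x^2}\qquad\text{for all }x>0\,.
\label{eq:anec}
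\eeq
This inequality replaces the positivity of the time delay. The delay suffered by a light ray is the convolution of $\mathcal E(\vec b)$ with the two-dimensional Green function, which is the origin of the logarithm. Working with $\mathcal E$ itself avoids it.

\subsection{A sum rule for the coupling}

The coupling \Eq{eq:running} involves two derivatives of $W$, while \Eq{eq:disp} determines only three or more. We recover the missing information by using the dispersion relations in both variables.

Let $D=\partial_x+\partial_y$, the derivative along the diagonal $x=y$. Expanding both sides verifies the identity
\beq
D^3\partial_y^2=D^2\left(\partial_x^3+3\partial_y^3\right)-D\left(2\partial_x^4+3\partial_y^4\right)+\left(\partial_x^5+\partial_y^5\right).
\label{eq:identity}
\eeq
Denote by $f_3(z)$, $f_4(z)$ and $f_5(z)$ the three operators in parentheses acting on $W$ at $x=y=z$, and let $F(z)=4\mpl\,\ha(\sqrt z)$. Then \Eq{eq:identity} is the ordinary differential equation $F'''=f_3''-f_4'+f_5$. One solution is
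\beq
F(x)=-\int_x^\infty dz\left[f_3(z)+(z-x)f_4(z)+\tfrac12(z-x)^2f_5(z)\right].
\label{eq:solution}
\eeq

To check convergence, define
\beq
J(z)=\int_0^\infty ds\,\frac{s^2\,\kappa(s)}{(s+z)^4}\,.
\label{eq:J}
\eeq
Eqs.~(\ref{eq:CS}), (\ref{eq:disp}) and (\ref{eq:anec}) bound each $z^{k-3}|f_k(z)|$ by a constant times $\mpl\sqrt{J(z)}/z$. We may assume this to be integrable at infinity, since otherwise the bound we are after is trivially true. The integral in \Eq{eq:solution} then converges absolutely and vanishes as $x\to\infty$. Any other solution differs from it by a quadratic polynomial, which is zero by assumption (c).

Substituting \Eq{eq:disp} into \Eq{eq:solution}, we arrive at the sum rule
\beq
\ha(Q)=\frac{3}{2\mpl}\int_{Q^2}^\infty dz\int_0^\infty ds\;\frac{k_+(v)\,w_+(s;z)+k_-(v)\,w_-(s;z)}{(s+z)^4}\,,
\label{eq:sumrule}
\eeq
where
\beq
k_+=3-12v+10v^2\,,\qquad k_-=1-8v+10v^2\,,\qquad v=\frac{z-Q^2}{s+z}\,.
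\eeq
We check it against a one-loop computation in \App{app:model}.

\subsection{Bounds from Newton's law}

Over the integration region $0\leq v\leq1$. In terms of $\nu=1-2v\in[-1,1]$,
\beq
k_+^2+k_-^2=\tfrac12(5\nu^2-1)^2+2\nu^2\leq10\,.
\eeq
By \Eq{eq:CS}, the numerator in \Eq{eq:sumrule} is then at most $\sqrt{10\,\rho\,(\sigma_++\sigma_-)}$ in modulus. We apply the Cauchy-Schwarz inequality to the $s$ integral and use Eqs.~(\ref{eq:anec}) and (\ref{eq:rho}), to obtain
\beq
|\ha(Q)|\leq\frac{3\sqrt{30}}{4}\int_{Q^2}^\infty\frac{dz}{z}\,\sqrt{J(z)}\,.
\label{eq:master}
\eeq
This is the general form of our result. Its right-hand side depends only on the spectrum of Yukawa corrections to Newton's law.

We can express it directly in terms of the potential. The inequality $(\sqrt s-\sqrt{3z})^2\geq0$ is equivalent to $2\sqrt s\,(\sqrt s+\sqrt{3z})\leq3(s+z)$, so that
\beq
\frac{s^2}{(s+z)^4}\leq\frac{81}{16}\,\frac1{(\sqrt s+\sqrt{3z})^4}=\frac{27}{32}\int_0^\infty dr\,r^3e^{-(\sqrt s+\sqrt{3z})\,r}\,.
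\eeq
Integrating against $\kappa\geq0$ and using \Eq{eq:ell},
\beq
J(z)\leq\frac{27}{32}\int_0^\infty dr\,r^3\Delta(r)\,e^{-\sqrt{3z}\,r}\leq\frac{9\,\ell^2}{32\,z}\,.
\eeq
Therefore, at every $Q>0$,
\beq
|\ha(Q)|\leq\frac{9\sqrt{15}}{8}\,\frac{\ell}{Q}\,.
\label{eq:mainQ}
\eeq
Setting $Q=\Lambda$ and using \Eq{eq:cutoff} proves \Eq{eq:main}.

A variant is useful when part of the spectrum is constrained only through its total strength. Write $\kappa=\kappa_1+\kappa_2$ with both terms non-negative. Let $\Delta_1=\int ds\,\kappa_1$, and let $\ell_2$ be the length \Eq{eq:ell} computed from $\kappa_2$. Since $s^2/(s+z)^4\leq1/16z^2$ and the square root is subadditive, \Eq{eq:master} gives
\beq
|\ha|\leq\frac{3\sqrt{30}}{8}\,\frac{\sqrt{\Delta_1}}{\Lambda^2}+\frac{9\sqrt{15}}{4}\,\frac{\ell_2}{\Lambda}\,.
\label{eq:split}
\eeq

We close this section with three remarks. First, the dependence of \Eq{eq:main} on $\ell$ and $\Lambda$ cannot be improved. The models of \App{app:model} have a fixed non-zero value of $|\ha|\Lambda/\ell$, independent of the number and the mass of the heavy fields. We do not claim that the numerical constant is optimal.

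Second, the integral leading to \Eq{eq:mainQ} is dominated by $z\sim Q^2$, and the region $z>\mu^2$ contributes only a fraction $Q/\mu$. The result is therefore insensitive to the scale at which gravity ceases to be weakly coupled to the QFT. Physics at such a scale $\mu$ could leave a residual constant $\ha_\infty$ in place of the zero in (c). The same proof then bounds $|\ha(Q)-\ha_\infty|$. From \Eq{eq:old} one expects $\ha_\infty\sim1/\mu^2$, which is negligible compared with $\ell/\Lambda$ for $1/\mu\lesssim\ell\ll1/\Lambda$.

Third, the bound has a simple reading in the power counting of \cite{SSTT}. There the EFT Lagrangian is $\Lambda^4/g^2$ times a function of $\nabla/\Lambda$, $g\phi/\Lambda$ and $\zeta R_{\mu\nu\rho\sigma}/\Lambda^2$, so that $|\ha|\sim\zeta^2/(g\mpl\Lambda)$. The time-advance bound gives $\zeta\lesssim(g\mpl/\Lambda)^{1/2}$, and it was suggested that $\zeta\lesssim1$ should hold for any $g$. The terms quadratic in the curvature correspond to $\ell\sim\zeta/(g\mpl)$, so for field-theory completions \Eq{eq:main} is parametrically the condition $\zeta\lesssim1$.

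\section{Bounds from dispersion relations}
\label{sec:disp}

A completion need not be a four-dimensional QFT. It could involve extra dimensions, or towers of higher-spin states in the gravitational sector, and the ANEC is then not guaranteed. In this section we keep (a)--(c), but we bound $\sigma_+$ with the on-shell methods of \cite{CHMRS,CHLPS}.

We adopt the standard assumptions of those works. Loops of massless particles are neglected, and the new states in the $\phi h$ channel have mass at least $M$. The amplitude is analytic at fixed $t<0$ and, once smeared in $t$, grows more slowly than $s^2$ \cite{HZ}. The smearing integral over the graviton pole is cut at a momentum $m_{\rm IR}\ll M$, and the effect of this cut on the heavy states is neglected. This last prescription is also the one behind \Eq{eq:old}.

With one graviton on shell, (b) and (c) give a twice-subtracted dispersion relation,
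\beq
\ha=\frac1{2\mpl}\int_{M^2}^\infty\frac{ds}{s^3}\,w_+(s;0)\,.
\eeq
Decompose $\sigma_+(s;0)=\sum_{j\geq2}\sigma_j(s)$ according to the spin of $X$. \Eq{eq:CS} then implies
\beq
|\ha|^2\leq\frac{3}{16}\,\bar\ell^{\,2}\int_{M^2}^\infty\frac{ds}{s^3}\,\sigma_2(s)\,,\qquad
\bar\ell^{\,2}\equiv\int_{M^2}^\infty\frac{ds}{s}\,\kappa(s)\leq\int_0^\infty dr\,r\,\Delta(r)\,.
\label{eq:CS2}
\eeq

At $x=0$, the matrix element $\langle X|\tau_+|\phi\rangle/\mpl$ is the amplitude for $\phi h\to X$. The $\sigma_j$ are thus the partial waves of the helicity-preserving amplitude for $\phi h\to\phi h$,
\beq
{\rm Im}\,\amp=\frac{\pi}{\mpl^2}\sum_{j\geq2}\sigma_j(s)\,d^{\,j}_{22}(\theta)\,,\qquad t=-q^2=-s\sin^2\frac\theta2\,.
\eeq
This amplitude has the form $\amp=s^2u^2A(s,t)$, with $A$ symmetric under $s\leftrightarrow u$. Scalar and graviton exchange fix its massless poles at fixed $t$,
\beq
A=-\frac1{\mpl^2}\left(\frac1{t^2}+4|\ha|^2\right)\left(\frac1s+\frac1u\right)+\text{terms regular at }s=0\text{ and }u=0\,.
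\eeq
The integral of $(s-u)A$ over a large circle vanishes, which yields the sum rule of \cite{DMPS},
\beq
\frac1{q^2}+4|\ha|^2q^2=\sum_{j\geq2}\int_{M^2}^\infty ds\,\sigma_j(s)\,\frac{2s-q^2}{s^2(s-q^2)^2}\,d^{\,j}_{22}(\theta)\,.
\label{eq:B2}
\eeq

We integrate \Eq{eq:B2} over $q\leq M$ with weight $q\,(1-q/M)^6$. The left-hand side is at most $L+4|\ha|^2M^4/840$. On the right-hand side, $\sigma_j(s)$ is multiplied by
\beq
K_j(s)=\int_0^Mdq\,q\left(1-\frac qM\right)^6\frac{2s-q^2}{s^2(s-q^2)^2}\,d^{\,j}_{22}(\theta)\,.
\label{eq:K}
\eeq
In \App{app:kernel} we prove that $K_j(s)\geq0$ for all $j\geq2$ and $s\geq M^2$, so we may discard every spin but $j=2$. Since $d^{\,2}_{22}=(1-q^2/s)^2$,
\beq
K_2(s)=\frac{M^2}{s^3}\left(\frac1{28}-\frac{M^2}{840\,s}\right)\geq\frac{29}{840}\,\frac{M^2}{s^3}\,,
\eeq
and therefore
\beq
\int_{M^2}^\infty\frac{ds}{s^3}\,\sigma_2(s)\leq\frac{840\,L+4|\ha|^2M^4}{29\,M^2}\,.
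\eeq
Inserting this in \Eq{eq:CS2}, we find $|\ha|^2M^4\,(116-3\bar\ell^{\,2}M^2)\leq630\,L\,\bar\ell^{\,2}M^2$. In particular,
\beq
|\ha|\leq2.4\,\sqrt L\;\frac{\bar\ell}{M}\qquad\text{for}\quad\bar\ell M\leq1\,.
\label{eq:general}
\eeq

This has the form of \Eq{eq:old} with an extra factor $\bar\ell M$. The square of that factor is the sum of the Yukawa strengths of the new spin-2 states, each weighted by $M^2/m_X^2\leq1$. A completion can thus approach \Eq{eq:old} only if this sum is of order one, and one that leaves Newton's law unchanged has $\ha=0$. Unlike \Eq{eq:master}, the bound \Eq{eq:general} is sensitive to short distances, and it is useful only if the integral defining $\bar\ell$ converges.

\section{Phenomenological implications}
\label{sec:pheno}

We now combine our inequalities with tests of the inverse-square law. The numbers in this section are order-of-magnitude estimates. They assume that the experiments measure the linear potential \Eq{eq:V}, i.e.\ that the new sector is close to its vacuum and is not screened. We take $r_s=10\km$ as a benchmark. The EFT describes such a black hole only if $\Lambda\geq1/r_s$.

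\subsection{Arbitrary spectra}

Laboratory, geophysical and orbital tests limit Yukawa corrections with ranges between a centimeter and the size of the solar system to a few parts in $10^3$ or better \cite{AHN}. We take $\kappa_1$ to be this part of the spectrum, and allow it a total strength $\Delta_1\lesssim10^{-2}$. Longer ranges are irrelevant, because the kernel in \Eq{eq:J} vanishes as $s^2$. For the shorter ranges $\ell_2\lesssim1$~cm, provided the QFT reaches its UV scaling while gravity is still weakly coupled to it. For a cutoff length of kilometers, \Eq{eq:split} then gives
\beq
|\ha|\,\Lambda^2\lesssim0.2\,.
\label{eq:num1}
\eeq
For comparison, \Eq{eq:old} with $C^2=12$ and a cosmological IR cutoff, $L\simeq50$, gives $|\ha|M^2\lesssim25$. One should keep in mind that $M$ and $\Lambda$ are defined differently.

\subsection{Counting species}

To approach \Eq{eq:num1} one needs a very peculiar spectrum. Since $\Delta\sim GN/r^2$, a sector that modifies Newton's law by one percent at a kilometer makes gravity strongly coupled at a hundred meters, unless $N(s)$ falls steeply with energy.

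The usual situation is the opposite. In a weakly coupled theory $N(s)$ is a sum of positive threshold functions, each of which tends to a constant of order one. At a fixed point $N=120\,c$, with $c$ the central charge. For any flow between fixed points, the $a$-theorem \cite{KS} and the bounds $1/3\leq a/c\leq31/18$ \cite{HofmanMaldacena} give
\beq
N_{\rm IR}\leq\frac{31}{6}\,N_{\rm UV}\,.
\eeq
We know of no such theorem at intermediate scales of a strongly coupled flow. In this subsection we therefore assume that $N(s)$ nowhere exceeds by much more than an order of magnitude the value allowed at sub-millimeter distances.

Torsion balances limit a correction $\beta\,(1\,{\rm mm}/r)^2$ to $|\beta|<1.3\times10^{-4}$ at 68\% confidence \cite{Adelberger}, which corresponds to a length of $11\mum$. We take $\ell\lesssim50\mum$, leaving room for a factor of about twenty in $N$. \Eq{eq:main} then gives
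\beq
\frac{|\ha|}{r_s^2}<9\,\frac{\ell}{r_s}\lesssim5\times10^{-8}\left(\frac{10\km}{r_s}\right).
\label{eq:num2}
\eeq
For the benchmark black hole this is $|\ha|^{1/2}\lesssim2$~m, in both the GB and CS theories. Gravitational wave limits on the GB length $|\alpha|^{1/2}$ are a kilometer or a fraction of one \cite{Lyu,Sanger}. Heavier black holes do not help. While \Eq{eq:old} allows order-one hair at any $r_s$ for a suitable cutoff, \Eq{eq:num2} becomes stronger as $r_s$ grows.

The conclusion depends only weakly on our assumption about $N(s)$. A detection of $|\ha|/r_s^2=10^{-2}$ would require $\ell\gtrsim10$~m. The effective number of species would then have to be, at some scale, about $10^{12}$ times larger than torsion balances allow at the distances they probe.

\section{Summary and Outlook}
\label{sec:concl}

We have shown that the GB and CS couplings are controlled by the correction to Newton's law that their UV completion produces. The vertex can only be switched off by spin-2 states that mix with the metric, and causality limits how strongly those states couple to a scalar and a graviton. For field-theory completions this gives \Eq{eq:master} and its consequence $|\ha|<9\,\ell/\Lambda$, which is IR finite and has optimal scaling. For more general completions with a causal metric it gives \Eq{eq:general}. Within these classes, and at the level of the linear potential, the question raised in \cite{SSTT} has a negative answer: $|\ha|\sim1/\Lambda^2$ is incompatible with a parametrically small modification of Newtonian gravity.

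Our arguments do not cover completions that violate assumption (a), for instance those in which ordinary matter itself becomes stringy at the scale $\Lambda$. Nor do they cover a theory that keeps the vertex at all momenta and restores causality through new non-gravitational delays. In those cases \Eq{eq:old} remains the available constraint.

Two extensions seem worthwhile. A proof that $N(s)$ cannot fall by a large factor towards the UV would remove the extra assumption behind \Eq{eq:num2}. It would also be interesting to apply \Eq{eq:sumrule} with the scalar replaced by a state created by $T_{\mu\nu}$, which may lead to an analogous bound on operators cubic in the curvature.

\appendix

\section{Positivity of the smeared partial waves}
\label{app:kernel}

Here we prove that $K_j(s)\geq0$. Changing variables in \Eq{eq:K},
\beq
K_j(s)=\frac1{8s^2}\int_{-1}^1d\cos\theta\;\gamma(q)\,(3+\cos\theta)\,d^{\,2}_{22}\,d^{\,j}_{22}\,,\qquad
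\gamma(q)=\frac{(1-q/M)_+^6}{(1-q^2/s)^4}\,,
\eeq
where the subscript $+$ denotes the positive part. Since $d^{\,2}_{22}=d^{\,2}_{-2,-2}$, the Clebsch-Gordan series reads
\beq
d^{\,2}_{22}\,d^{\,j}_{22}=\sum_l\langle2,-2;j,2|l,0\rangle^2\,P_l(\cos\theta)\,.
\eeq
Its coefficients are non-negative, and multiplication by $3+\cos\theta$ preserves this property. It is thus enough to show that $\gamma$ has non-negative Legendre coefficients.

The variable $q=\sqrt s\,\sin(\theta/2)$ is the Euclidean distance between two points on a sphere of diameter $\sqrt s$ in $\mathbb R^3$. If $\gamma(|\vec q\,|)$ is a positive definite function on $\mathbb R^3$, its restriction to the sphere is positive definite, and its Legendre coefficients are non-negative \cite{Schoenberg}.

Let $u=1-q/M$ and $\delta=\sqrt s/M-1\geq0$. Up to a positive constant,
\beq
\gamma=\frac{H(u)}{(\sqrt s+q)^4}\,,\qquad H(u)=\frac{u_+^6}{(u+\delta)^4}\,.
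\eeq
The factor $(\sqrt s+q)^{-4}$ is a positive superposition of the functions $e^{-aq}$, each positive definite on $\mathbb R^3$. For the other factor we use Askey's theorem \cite{Askey}, by which $(a-|\vec q\,|)_+^2$ is positive definite on $\mathbb R^3$ for every $a>0$. If $\delta=0$, then $H=u_+^2$ is of this form. If $\delta>0$, then $H$ and its first two derivatives vanish at $u=0$, and for $u>0$
\beq
H'''(u)=\frac{120\,\delta^3u^3}{(u+\delta)^7}\geq0\,.
\eeq
Taylor's formula gives $H=\frac12\int_0^1du'\,H'''(u')\,(1-u'-q/M)_+^2$, a positive superposition of Askey's functions. A product of positive definite functions is positive definite, which completes the proof.

\section{An explicit completion}
\label{app:model}

Consider $N$ conformally coupled real scalars $\chi_I$ with mass term $-\frac12(m^2+g_\chi\phi)\chi_I^2$, and tune the potential so that $\phi$ stays massless. The correction to the $\phi$ kinetic term is $\lambda=Ng_\chi^2/(192\pi^2m^2)$, which we take small and fixed. The relevant component of the stress tensor is $\tau_+=(e\cdot\partial\chi_I)^2$. The triangle diagram gives
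\beq
\partial_y^2W=-\frac{Ng_\chi}{8\pi^2}\int d^3a\;\delta(1-a_1-a_2-a_3)\,\frac{a_2^2\,a_3^2}{m^2+a_3(a_1x+a_2y)}\,,
\label{eq:triangle}
\eeq
with Feynman parameters $a_i\geq0$. Conditions (b) and (c) hold, and
\beq
\ha(Q)=30\,\ha\int_0^1da\,\frac{a^2(1-a)^2}{1+a(1-a)Q^2/m^2}\,,\qquad
\ha=-\frac{Ng_\chi}{5760\,\pi^2m^2\mpl}\,.
\label{eq:modelalpha}
\eeq
This value of $\ha$ agrees with the heat-kernel term \cite{Vassilevich}
\beq
\mathcal L\supset-\frac{N}{32\pi^2}\,\frac{1}{180}\,\log(m^2+g_\chi\phi)\,R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\,,
\eeq
which checks the normalization of \Eq{eq:running}.

\Eq{eq:cutoff} is satisfied for $\Lambda=2m$, because the denominator in \Eq{eq:modelalpha} is then at most two. The spectral density is that of \Eq{eq:free} multiplied by $(1-4m^2/s)_+^{5/2}$, so $\ell^2=GN/45\pi$. Therefore
\beq
|\ha|=\sqrt{\frac{\lambda}{120}}\;\frac{\ell}{\Lambda}
\eeq
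for any $N$ and $m$, which is the scaling of \Eq{eq:main}.

The model also tests the sum rule. In the limit $m\to0$ of the one-loop diagram, \Eq{eq:triangle} gives
\beq
\ha(Q)=-\frac{B}{6\mpl Q^2}\,,\qquad w_\pm(s;z)=-\frac{B\,s^2}{s+z}\,,\qquad B=\frac{Ng_\chi}{192\pi^2}\,.
\eeq
We insert $w_\pm$ in \Eq{eq:sumrule}, use $k_++k_-=4-20v+20v^2$, and integrate over $s$. With $\eta=1-Q^2/z$ the result is
\beq
-\frac{3B}{2\mpl Q^2}\int_0^1d\eta\left(\frac4{12}-\frac{20\,\eta}{30}+\frac{20\,\eta^2}{60}\right)=-\frac{B}{6\mpl Q^2}\,,
\eeq
in agreement with the direct computation.

\end{document}
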